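\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\FF{\mathbb F}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{{\bf P}}
\def\KK{{\bf K}}
\def\NN{{\bf N}}
\def\SS{{\bf S}}
\def\O{{\cal O}}
\def\T{{\cal T}}
\def\End{\mathop{\rm End}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\proof{\paragraph{Proof}}
\def\example{\refstepcounter{theorem}\paragraph{Example \thetheorem}}
\def\qed{\hfill$\square$\medskip}
\def\head#1{\bigskip\centerline{\bf #1}\nopagebreak\smallskip}

\begin{document}

\title{Degenerating Conic Bundles and the Integral Cohomology of Moduli of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

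\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 3$, with Jacobian $J$, and let $M$ be the moduli space of semistable bundles of rank $2$ and trivial determinant on $C$. It is a unirational variety of dimension $3g-3$. Its smooth locus is the stable locus $M^s$, whose complement is the {\bf Kummer variety} $J/\pm1$ of bundles $L\oplus L^{-1}$. There are three classical {\bf desingularizations} of $M$: the variety $\SS$ of Seshadri [S], the variety $\NN$ of Narasimhan and Ramanan [N-R], and the variety $\KK$ of Kirwan [K2].

Fix a point $o\in C$. The lines $\PP(E_o)$ form a non-degenerate conic bundle on $M^s$, whose Brauer class is a non-zero $2$-torsion element of $H^3(M^s;\Z)$. Torsion in $H^3$ of a desingularization would show that $M$ is not rational, by Artin and Mumford [A-M]. There is a similar obstruction in every degree. Call a cohomology class on a variety {\bf generically trivial} if it vanishes on a dense Zariski open subset. On a stably rational smooth projective variety, every class of positive degree with finite coefficients is generically trivial.

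We consider three questions.

{\bf (1) } The moduli space in odd degree has torsion-free cohomology, by Atiyah and Bott [A-B]. Is the same true of the desingularizations of $M$?

{\bf (2) } Does any smooth projective model of $M$ carry a class of positive degree with finite coefficients which is not generically trivial?

{\bf (3) } What is the third unramified cohomology group of $M$, the next birational invariant after that of Artin and Mumford?

The answers are as follows.

\medskip

{\bf Main Theorem }{\it For every curve of genus $g\ge3$, the integral cohomology of each of $\SS$, $\NN$ and $\KK$ is torsion-free in all degrees.}

\medskip

{\bf Corollary }{\it Let $Y$ be any smooth projective variety stably birational to $M$.

(i) For all $i,n\ge1$, every class in $H^i(Y;\Z/n)$ is generically trivial.

(ii) We have $H^3_{nr}(Y,\Q/\Z)=0$, and every Hodge class in $H^4(Y;\Z)$ is algebraic.}

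\medskip

{\bf Sketch of the proof } The even Clifford algebras of ternary quadratic forms are the degenerations of the algebra of $2\times2$ matrices. Using them, we construct a smooth stack $[X/GL(3)]$ which contains as open subsets both $\SS$ and the stack of all semistable bundles modulo scalars. Its mod $p$ cohomology surjects onto that of $\SS$ for every prime $p$. It therefore suffices to show that the cohomology of this stack is torsion-free.

The conic bundle extends over the stack, and we stratify by its rank. The strata of rank $3$ and $2$ have the cohomology of $\Hom(\pi_1C,SU(2))$ modulo $SO(3,\R)$, and of $J$ modulo $GO(2)$. Both have $2$-torsion in infinitely many degrees. We show that all of it cancels in the Gysin sequences. The boundary from rank $3$ to rank $2$ is computed from the universal formula for degenerating conic bundles. The deeper boundaries are controlled by $2^{2g}$ maps from the stack of all ternary forms, which has no odd cohomology. Together these bound the odd mod $2$ Betti numbers by the rational ones.

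The case of $H^3$ of the Main Theorem is due to Balaji [B] and Nitsure [Ni], who used the Gysin boundary of the Brauer class of a conic bundle. Holla and Nitsure [H-N] later found the boundaries of all the invariants of a mildly degenerating quadric bundle. We need their formula for conics in all degrees. The rational Betti numbers of $\KK$, $\SS$ and $\NN$ were computed in [K2], [K-L] and [C-C-K], so the Main Theorem determines the integral cohomology groups of these varieties. The description of a desingularization by quotient algebras is Nori's idea, from his appendix to [S]. The surjectivity argument follows the method of Atiyah and Bott [A-B] and Kirwan [K1], and the use of the commutator map follows Newstead [Ne].

We do not decide whether $M$ is stably rational. The Corollary says nothing about unramified classes of degree $\ge4$ which do not come from the cohomology of a smooth projective model.

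Section 2 treats the universal degenerating conic. In Section 3 we construct $X$, and in Section 4 we compute the cohomology of its two largest strata and the boundary map between them. The Main Theorem is proved in Section 5 and the Corollary in Section 6. An Appendix states the results on the three desingularizations that we use.

\section{Degenerating conics}

\head{Conventions}

Cohomology is singular, and $GL$, $SO$, $O$, $GO$ denote the complex groups unless $\R$ is indicated. We use without comment that Gysin sequences are compatible with pullback by equivariant maps transversal to the submanifold. The following is the lemma of Atiyah and Bott, in the form we need.

\begin{lemma}\label{euler}
Let a reductive group $H$ act on a variety $Y$, and let $\nu$ be an equivariant vector bundle on $Y$. Let $F$ be a field, and assume that $F=\Q$ or that $H$ is a product of general linear groups. If a subgroup $\C^*\subset H$ acts trivially on $Y$, and its weights on $\nu$ are non-zero in $F$, then the Euler class of $\nu$ is not a zero divisor in $H^*_H(Y;F)$.
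\end{lemma}

\proof Choose a maximal torus $\C^*\times T'$ of $H$. By the assumption, $H^*_H(Y;F)$ injects into $H^*_{\C^*\times T'}(Y;F)=H^*_{T'}(Y;F)[y]$. There the Euler class is a polynomial in $y$ whose leading coefficient is the product of the weights. \qed

\head{The algebras $\Lambda_q$}

Let $V=\C^3$, with basis $e_1,e_2,e_3$, and let $\Gamma=GL(V)$. Let $W$ be the space of symmetric $3\times3$ matrices, with the action $\gamma\cdot q=\gamma\, q\;{}^t\gamma/\det\gamma$. For $q\in W$, let $\Lambda_q=\C\oplus V$ be the algebra with unit $1$ and product
\begin{equation}\label{product}
xy=-\,{}^tx\,{\rm adj}(q)\,y+q(x\times y)\qquad(x,y\in V),
\end{equation}
where ${\rm adj}(q)$ is the adjugate matrix. Define its trace by $\tr(c+x)=2c$. Each $\gamma\in\Gamma$ gives a trace-preserving isomorphism $\Lambda_q\to\Lambda_{\gamma\cdot q}$. The algebra $\Lambda_I$ is that of the complex quaternions, which we identify with the $2\times2$ matrices. By continuity, every $\Lambda_q$ is associative.

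The orbits of $\Gamma$ are the sets $W_r$ of matrices of rank $r$. Direct calculation gives the following table, in which $H_r$ is a Levi factor of the stabilizer and $\tau_r$ is a central one-parameter subgroup of $H_r$. The last column is the weight of $\tau_r$ on the normal space to $W_r$.
$$\begin{array}{c|c|c|c|c|c}
r&q&{\rm codim}&H_r&\tau_r(t)&{\rm weight}\\ \hline
3&I&0&SO(3)&&\\
2&\diag(1,1,0)&1&GO(2)&\diag(t,t,1)&-2\\
1&\diag(1,0,0)&3&GL(2)&\diag(t^2,t,t)&-2\\
0&0&6&GL(3)&\diag(t,t,t)&-1
\end{array}$$
We put $G=SO(3)=PGL(2)$. An element $h\in GO(2)$, with ${}^thh=\sigma(h)I$, acts on $V$ by $\diag(h,\sigma(h)/\det h)$. The last entry is $+1$ on the identity component and $-1$ on the other. The line of matrices
$$q_s=\diag(1,1,s)$$
is transversal to $W_2$, and $GO(2)$ acts on it by $s\mapsto s/\sigma(h)$. The stabilizer of $s=1$ is $O(2)\subset G$. In every $\Lambda_{q_s}$ we have $e_3^2=-1$, so these algebras have a common subalgebra $\C[e_3]\cong\C\times\C$.

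\head{Rank $3$ degenerating to rank $2$}

For the rest of this section the coefficients are $\FF_2$. We recall from Section 3 of [H-N] that
$$H^*(BGO(2))=\FF_2[\lambda,a,b]/(\lambda a),\qquad \deg\lambda=2,~\deg a=1,~\deg b=4,$$
and that $\lambda,a,b$ restrict to $0,w_1,w_2^2$ in $H^*(BO(2))=\FF_2[w_1,w_2]$. We identify $A=\FF_2[a,b]$ with $\FF_2[w_1,w_2^2]$, so that
\begin{equation}\label{split}
H^*(BGO(2))=A\oplus\lambda\,\FF_2[\lambda,b].
\end{equation}
By the same reference, the Gysin boundary $d:H^*(BO(2))\to H^{*-1}(BGO(2))$ is the $A$-linear map with $d(1)=0$ and $d(w_2)=w_1$.

Restriction to $O(2)$ identifies $H^*(BG)$ with the subring
$$B=\FF_2[\alpha,\beta],\qquad\alpha=w_1^2+w_2,\qquad\beta=w_1w_2 .$$
Pulling back to the line $\{q_s\}$ shows that the Gysin boundary $H^*_\Gamma(W_3)\to H^{*-1}_\Gamma(W_2)$ is the restriction of $d$ to $B$. Let $\Sigma=\FF_2[\alpha^2,\beta^2]\subset A$ be the ring of squares in $B$. The even and odd parts of $B$ are $B^{ev}=\Sigma\oplus\alpha\Sigma$ and $B^{odd}=\beta B^{ev}$.

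\begin{lemma}\label{algebra}
(i) We have $d(B^{ev})=w_1\Sigma$, and $d$ is injective on $B^{odd}$.

(ii) For $k\ge0$ put $A_k=\{x\in A\mid w_1^kx\in w_1\Sigma\}$. Put $A'_k=d(w_2^kB^{ev})$ for $k$ even, and $A'_k=d(w_2^kB^{odd})$ for $k$ odd. Then $A'_k\subset A_k$. The quotient is zero for $k$ even, and has Poincar\'e series $t^{2k-2}/(1-t^4)$ for $k$ odd.
\end{lemma}

\proof We have $d\alpha=w_1$, $d\beta=w_1^2$ and $d(\alpha\beta)=w_1^4$. This gives $d(B^{ev})=w_1\Sigma$, and
$$d(\beta f_0^2+\alpha\beta f_1^2)=w_1^2(f_0+w_1f_1)^2\qquad(f_0,f_1\in B).$$
Now $w_1$ is a root of $T^3+\alpha T+\beta$, which is irreducible over $\FF_2(\alpha,\beta)$. So the right side vanishes only if $f_0=f_1=0$. This proves (i).

Since $w_1^kd(w_2^kf)=d(\beta^kf)$, we get
$$w_1^kA'_k=d\bigl(\beta^{2\lceil k/2\rceil}B^{ev}\bigr)=w_1\beta^{2\lceil k/2\rceil}\Sigma .$$
As $\alpha\equiv w_2$ modulo $w_1$, the exponent of $w_1$ in a non-zero $f\in\Sigma$ is the least exponent of $\beta$ occurring in $f$, which is even. Hence
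$$w_1^kA_k=w_1\beta^{2\lfloor k/2\rfloor}\Sigma .$$
The two agree for $k$ even. For $k$ odd, $A_k/A'_k\cong w_2^{k-1}\FF_2[\alpha^2]$. \qed

\section{A smooth stack containing $\SS$}

\head{Framed bundles}

Let $R$ be the moduli space of semistable bundles $E$ of rank $2$, with a trivialization of $\det E$ and a compatible basis of $E_o$. These objects have no automorphisms. The usual Quot scheme construction shows that $R$ is a smooth irreducible variety. Change of basis gives an action of $G=SL(2)/\pm1$, with good quotient $\pi:R\to M$. The fixed locus of the diagonal torus is $J$, embedded by $L\mapsto L\oplus L^{-1}$. The fixed locus of $G$ is the set $J[2]$ of $2^{2g}$ points, which we also regard as a subset of $M$.

At a closed orbit the slice representation is $H^1(C,\End_0E)$. There are three cases:
\begin{itemize}
\item the stabilizer is trivial, and the slice is $\C^{3g-3}$;
\item the stabilizer is $\C^*$, with weights $0,1,-1$ of multiplicities $g,g-1,g-1$;
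\item the stabilizer is $G$, and the slice is $V^g$.
\end{itemize}
The same three slices occur in the {\bf linear model} $R_0=V^g\to M_0=V^g/\!/G$. By Luna's slice theorem [L], $R\to M$ is therefore equivariantly isomorphic to $R_0\to M_0$, \'etale locally on the base.

Let $\T=(\pi_*\O_R\otimes\Lambda_I)^G$ be the sheaf of equivariant matrix-valued functions. It is a coherent $\O_M$-algebra with a trace $\T\to\O_M$. Over $M^s$ it is an Azumaya algebra of rank $4$.

\head{The variety $X$}

Let $X$ be the scheme, affine over $M\times W$, of triples $(m,q,\rho)$ in which
$$\rho:\T|_m\to\Lambda_q$$
is a trace-preserving homomorphism of algebras. The group $\Gamma$ acts on $X$ through its action on the $\Lambda_q$.

\begin{proposition}\label{smooth}
\'Etale locally on $M$, the $\Gamma$-scheme $X$ is isomorphic over $W$ to $V^g\times W$. In particular $X\to W$ is smooth. Its fibre over $I$ is $R$.
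\end{proposition}

\proof The construction commutes with \'etale base change on $M$, so we may work in the linear model. By the first fundamental theorem for matrices [P], the ring of equivariant polynomial maps $V^g\to\Lambda_I$ is generated by the $g$ projections $\xi_j$ and the traces of their monomials, and these traces generate $\O(M_0)$. Hence
$$(m,q,\rho)\mapsto(\rho(\xi_1),\ldots,\rho(\xi_g),q)$$
is a closed immersion into $V^g\times W$. Its image contains every point with $\det q\ne0$, because then $\Lambda_q\cong\Lambda_I$ and we can evaluate. So it is an isomorphism. It also identifies the evaluation map from $R$ to the fibre over $I$ with the identity of $V^g$. \qed

Let $X_r$ be the preimage of $W_r$. Then $X_3=\Gamma\times_GR$ is dense in $X$, so $X$ is irreducible. We shall use two kinds of maps to $X$.

{\bf (a)} Evaluation at $L\in J\subset R$ takes values in the diagonal matrices $\C[e_3]$. Composing with $\C[e_3]\subset\Lambda_{q_s}$ gives a $GO(2)$-equivariant map
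$$\phi:J\times\C\to X$$
over $s\mapsto q_s$. Here $GO(2)$ acts on $J$ through its component group, by inversion. The map $\phi$ is transversal to $X_2$, with $\phi^{-1}(X_2)=J\times0$.

{\bf (b)} Evaluation at $\epsilon\in J[2]$ takes values in $\C$. Composing with $\C\subset\Lambda_q$ gives a $\Gamma$-equivariant section
$$\psi_\epsilon:W\to X,\qquad\mbox{with }\psi_\epsilon(q_s)=\phi(\epsilon,s).$$
As a section, it is transversal to every $X_r$.

\begin{lemma}\label{strata}
For any coefficients, we have $H^*_\Gamma(X_3)=H^*_G(R)$, and the above maps induce isomorphisms
$$H^*_\Gamma(X_2)=H^*_{GO(2)}(J),\qquad H^*_\Gamma(X_r)=\bigoplus_{J[2]}H^*(BH_r)\quad(r=0,1).$$
With rational coefficients, the Euler class of the normal bundle of $X_r$ is not a zero divisor for $r\le2$.
\end{lemma}

\proof The group $H^*_\Gamma(X_r)$ is the $H_r$-equivariant cohomology of the fibre of $X$ over the matrix $q$ in the table. As $t\to0$, the automorphism $\tau_r(t)$ of $\Lambda_q$ tends to a projection onto $\C[e_3]$ if $r=2$, and onto $\C$ if $r\le1$. Composing $\rho$ with it retracts the fibre, $H_r$-equivariantly, onto the set of $\rho$ with values in this subalgebra. That set can equally be computed in the fibre $R$ over $I$, where it is the fixed locus $J$ of the torus, or the fixed locus $J[2]$ of $G$. The last assertion follows from Lemma \ref{euler} and the weights in the table. \qed

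\head{Seshadri's variety as an open substack}

Let $X^s\subset X$ be the open subset on which $\rho$ is surjective.

\begin{proposition}\label{seshadri}
The variety $X^s$ is a principal $\Gamma$-bundle over $\SS$.
\end{proposition}

\proof In the Grassmannian over $M$ of locally free rank $4$ quotients of $\T$, impose the closed condition that the kernel be a two-sided ideal on which the trace vanishes. The quotient is then an algebra $\O\oplus{\cal V}$, where ${\cal V}$ is the kernel of the trace. In a local basis of ${\cal V}$, write the commutator as $xy-yx=2q(x\times y)$. Impose further that $q$ be symmetric and that (\ref{product}) hold. These conditions are closed and independent of the basis. They define a projective scheme $S'$, and $X^s$ is the frame bundle of ${\cal V}$ over $S'$. Hence $S'$ is smooth and irreducible.

The map $S'\to M$ is an isomorphism over $M^s$. A tuple of matrices is stable exactly when it generates $\Lambda_I$, so the complement of $M^s$ in $S'$ is the divisor $D=\{\det q=0\}$. This divisor is irreducible, since $X_2$ is smooth and, by Lemma \ref{strata}, connected.

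We next describe $S'$ over a Kummer point outside $J[2]$. In the linear model put $x_j=\rho(\xi_j)$. We may assume $x_1^2\ne0$. After a change of basis, $q=q_s$ and
$$x_1=z_1e_3,\qquad x_j=z_je_3+u_j(e_1+ie_2)+v_j(e_1-ie_2)\quad(2\le j\le g).$$
These elements generate $\Lambda_q$ if and only if $u\ne0$ and $v\ne0$. Once the sign of $z_1$ is fixed, the remaining group is $(\C^*)^2$, acting on $u,v,s$ with weights $(1,0)$, $(0,1)$, $(-1,-1)$. The map to $M_0$ is given locally by $(z,\,s\,u\otimes v)$. Thus, transversally to the Kummer variety, $M$ is the cone over $\PP^{g-2}\times\PP^{g-2}$ and $S'$ is the blow-up of its vertex.

By Theorem \ref{kiemli}, $S'$ and $\SS$ therefore agree over $M-J[2]$. In both, the preimage of $J[2]$ has codimension $\ge2$. Let $f$ be the map from either one to $M$, and $D$ its exceptional divisor. Since $M$ is locally factorial [D-N], an ample divisor $H$ equals $f^*f_*H-nD$ for some integer $n$. Restricting to a fibre $\PP^{g-2}\times\PP^{g-2}$ gives $n>0$. So $-D$ is relatively ample, and both varieties are ${\rm Proj}\bigoplus_{n\ge0}f_*\O(-nD)$. This algebra is unchanged by removing subsets of codimension $\ge2$, so $S'=\SS$. \qed

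\section{The Gysin boundary map}

\head{The equivariant cohomology of $R$}

Let $\mu:SU(2)^{2g}\to SU(2)$ be the product of $g$ commutators, and let $Z=\mu^{-1}(1)$. The maximal compact subgroup $G_c=SO(3,\R)$ of $G$ acts by conjugation. A point of $Z$ defines a framed flat bundle, which gives a $G_c$-map $Z\to R$. This map induces an isomorphism
$$H^*_G(R)\cong H^*_{G_c}(Z)$$
for all coefficients, because the Yang--Mills flow retracts the semistable connections onto the flat ones, equivariantly for the gauge group ([D], [R]). It identifies the diagonal torus $(S^1)^{2g}\subset Z$ with $J$.

The quotient $M_1=\mu^{-1}(-1)/G_c$ is the moduli space of stable rank $2$ bundles with a fixed determinant of odd degree. It is simply connected, $H^2(M_1;\Z)=\Z$, and $H^*(M_1;\Z)$ is torsion-free ([Ne], and Section 9 of [A-B]).

At an irreducible tuple, $\mu$ is a submersion and $G_c$ acts freely. Reducible tuples commute, so they lie in $Z$. Thus $\mu$ is a proper submersion over $SU(2)-\{1\}\cong\R^3$. Radial parallel transport for an invariant connection trivializes it equivariantly. So $(SU(2)^{2g}-Z)/G_c$ is an oriented real vector bundle of rank $3$ on $M_1$. The sequence of the pair $(SU(2)^{2g},Z)$ becomes
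\begin{equation}\label{pair}
H^{i-3}(M_1)\to H^i_{G_c}(SU(2)^{2g})\to H^i_G(R)\to H^{i-2}(M_1)\to\cdots
\end{equation}

Let $U_j\in H^3_{G_c}(SU(2)^{2g})$ be the pullback from the $j$th factor of the equivariant class of the point $-1\in SU(2)$. For a subset $I\subset\{1,\ldots,2g\}$ put $U_I=\prod_{j\in I}U_j$. By Leray--Hirsch, the $U_I$ form a basis of $H^*_{G_c}(SU(2)^{2g})$ over $H^*(BG)$.

\begin{lemma}\label{rank3}
With coefficients in any field, there is an exact sequence
$$0\to\bigoplus_IH^*(BG)\,U_I\to H^*_G(R)\to H^{*-2}(M_1)\to0 .$$
\end{lemma}

\proof The first map of (\ref{pair}) is linear over $H^*(BG)$, a polynomial ring in at least one variable. Its source has finite total dimension and its target is free, so it is zero. \qed

\head{The boundary along $X_2$}

For the rest of this section the coefficients are $\FF_2$. Let $u_j\in H^1_{GO(2)}(J)$ be the pullback from the $j$th factor of $J=(S^1)^{2g}$ of the equivariant class of $-1\in S^1$. The products $u_I=\prod_{j\in I}u_j$ form a basis over $H^*(BGO(2))$. Put $X'=X_3\cup X_2$. By Lemma \ref{strata}, its Gysin sequence is
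$$H^{i-2}_{GO(2)}(J)\stackrel{\iota_*}{\longrightarrow}H^i_\Gamma(X')\longrightarrow H^i_G(R)\stackrel{\partial}{\longrightarrow}H^{i-1}_{GO(2)}(J).$$

\begin{lemma}\label{boundary}
For $f\in B$ we have $\partial(fU_I)=d(w_2^{|I|}f)\,u_I$.
\end{lemma}

\proof Pull back by $\phi$. The complement of $J\times0$ in $J\times\C$ is $GO(2)\times_{O(2)}J$. So $\partial$ is the restriction $H^*_G(R)\to H^*_{O(2)}(J)$, followed by the Gysin boundary of $J\times0\subset J\times\C$. The latter is $H^*_{GO(2)}(J)$-linear, and equals $d$ on $H^*(BO(2))$. The normal space to $S^1$ in $SU(2)$ at $-1$ is the standard real representation of $O(2,\R)$, whose Euler class is $w_2$. Hence $U_j$ restricts to $w_2u_j$, and the formula follows. \qed

\head{Extension over the deeper strata}

\begin{lemma}\label{deeper}
Let $x\in H^*_{GO(2)}(J)$ have odd degree. If $\iota_*x$ is the restriction of a class in $H^*_\Gamma(X)$, then
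$$x\in\bigoplus_IA_{|I|}\,u_I~\oplus\bigoplus_{|I|~odd}\lambda\,\FF_2[\lambda,b]\,u_I .$$
\end{lemma}

\proof Let $\epsilon\in J[2]$, and pull back by $\psi_\epsilon$. The Gysin image of $x|_\epsilon$ in $H^*_\Gamma(W_3\cup W_2)$ extends to $W$. But $H^*_\Gamma(W)=H^*(BGL(3))$ vanishes in odd degrees. So $x|_\epsilon$ is a Gysin boundary, and by Lemma \ref{algebra}(i) it lies in $w_1\Sigma$.

Using (\ref{split}), write $x=\sum_I(x_I+\lambda y_I)u_I$ with $x_I\in A$ and $y_I\in\FF_2[\lambda,b]$. By parity, $y_I=0$ for $|I|$ even. Let $\epsilon\in\{\pm1\}^{2g}$ have its coordinates $-1$ at the positions in a subset $K$. Then $u_j|_\epsilon$ is $a$ for $j\in K$, and $0$ otherwise. Since $\lambda a=0$,
$$x|_\epsilon=\sum_{I\subset K}w_1^{|I|}x_I .$$
Induction on $|K|$ gives $w_1^{|K|}x_K\in w_1\Sigma$ for every $K$, as required. \qed

\section{Proof of the Main Theorem}

\head{The cohomology of the stack}

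\begin{proposition}\label{stack}
The groups $H^i_\Gamma(X;\Z)$ are torsion-free.
\end{proposition}

\proof The groups are finitely generated. By universal coefficients, $p$-torsion in degree $i$ makes the mod $p$ Betti number exceed the rational one in both degrees $i-1$ and $i$. It is therefore enough to show that the mod $p$ Betti numbers are at most the rational ones in odd degrees.

By Lemma \ref{strata}, the rational Gysin sequences of the stratification break into short exact sequences. The strata $X_1$ and $X_0$ have no odd cohomology. Over a field $F$ of characteristic $\ne2$,
$$H^*_{GO(2)}(J;F)=\bigl(H^*(J;F)\otimes F[y_1,y_2]\bigr)^{\Z/2},$$
where the involution acts on $H^k(J)$ by $(-1)^k$ and exchanges the degree $2$ classes $y_1,y_2$. Let $P_1(t)$ be the odd part of the Poincar\'e polynomial of $M_1$, which is independent of the field. With Lemma \ref{rank3}, we find that the odd part of the rational Poincar\'e series of $H^*_\Gamma(X)$ is
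\begin{equation}\label{series}
t^2P_1(t)+\sum_{k~odd}{2g\choose k}\left(\frac{t^{3k}}{1-t^4}+\frac{t^{k+4}}{(1-t^2)(1-t^4)}\right).
\end{equation}
For odd $p$, each stratum has the same Betti numbers over $\FF_p$ as over $\Q$. The Gysin sequences then give the required bound.

Now let the coefficients be $\FF_2$, and let $i$ be odd. We bound the image and the kernel of the restriction $H^i_\Gamma(X)\to H^i_G(R)$.

The image lies in $\ker\partial$. Suppose that $\sum f_IU_I$ has degree $i$ and is killed by $\partial$. By Lemma \ref{boundary},
$$d(\beta^{|I|}f_I)=w_1^{|I|}d(w_2^{|I|}f_I)=0\quad\mbox{for every }I.$$
As $\beta^{|I|}f_I$ has odd degree $i$, Lemma \ref{algebra}(i) gives $f_I=0$. By Lemma \ref{rank3}, the image therefore injects into $H^{i-2}(M_1)$. Its Poincar\'e series is coefficientwise at most $t^2P_1(t)$.

The map $H^i_\Gamma(X)\to H^i_\Gamma(X')$ is injective, since $X_1$ and $X_0$ have no odd cohomology. So the kernel is identified with the space of classes $\iota_*x$ which extend to $X$. Such an $x$ lies in the space displayed in Lemma \ref{deeper}. By Lemma \ref{boundary}, each $A'_{|I|}u_I$ lies in the image of $\partial$, and so is killed by $\iota_*$. Hence the kernel is a subquotient of the degree $i-2$ part of
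$$\bigoplus_I(A_{|I|}/A'_{|I|})\,u_I~\oplus\bigoplus_{|I|~odd}\lambda\,\FF_2[\lambda,b]\,u_I .$$
By Lemma \ref{algebra}(ii), its Poincar\'e series is at most
$$\sum_{k~odd}{2g\choose k}\,t^{k+2}\left(\frac{t^{2k-2}}{1-t^4}+\frac{t^2}{(1-t^2)(1-t^4)}\right).$$
The two bounds add up to (\ref{series}). \qed

\head{Restriction to $\SS$}

\begin{proposition}\label{onto}
For every prime $p$, the restriction $H^*_\Gamma(X;\FF_p)\to H^*_\Gamma(X^s;\FF_p)$ is surjective. The complement of $X^s$ has codimension at least $2$.
\end{proposition}

\proof The image of $\rho$ has the form $\C\oplus V'$ with $V'\subset V$. Let $X^{(r)}$ be the set on which $\dim V'=r$. Then $X^{(3)}=X^s$, and $X^{(r)}$ is closed in the open set $\bigcup_{j\ge r}X^{(j)}$. By the Gysin sequences, it suffices to show that for $r\le2$ the set $X^{(r)}$ is smooth, and that the Euler class of its normal bundle is not a zero divisor mod $p$.

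Fix a decomposition $V=V'\oplus V''$ with $\dim V'=r$. Let $P\subset\Gamma$ be the stabilizer of $V'$, with Levi factor $H=GL(V')\times GL(V'')$. Let $Y\subset X^{(r)}$ be the set on which the image is $\C\oplus V'$. Then $X^{(r)}=\Gamma\times_PY$. In the linear model, $Y$ is open in the linear subspace of $V^g\times W$ defined by
$$x_j\in V'\mbox{ for all }j,\qquad q(x\times y)\in V'\mbox{ for all }x,y\in V'.$$
Hence $Y$ and $X^{(r)}$ are smooth. Counting dimensions, the codimension of $X^{(r)}$ is $3g$, $2g-2$, $g-1$ for $r=0,1,2$ respectively.

Let $\tau(t)\in H$ act by $1$ on $V'$ and by $t^{-1}$ on $V''$. Regard $q$ as the bilinear map $(x,y)\mapsto q(x\times y)$. Its only component of negative $\tau$-weight is $\bigwedge^2V'\to V''$, and this vanishes on $Y$. So $\tau(t)\cdot q$ has a limit as $t\to0$. The subalgebra $\C\oplus V'$ and the map $\rho$ do not change along the way. Thus $Y$ retracts $H$-equivariantly onto the fixed locus $Y^\tau$, and $H^*_\Gamma(X^{(r)})=H^*_H(Y^\tau)$.

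At a point of $Y^\tau$, the normal space to $X^{(r)}$ is a subquotient of
$$(V'')^g\oplus\Hom(\textstyle\bigwedge^2V',V''),$$
on which $\tau$ has weight $-1$. Lemma \ref{euler} now applies for every $p$. \qed

{\bf Proof of the Main Theorem } By Propositions \ref{seshadri} and \ref{onto}, every class in $H^*(\SS;\FF_p)$ comes from $H^*_\Gamma(X;\FF_p)$. There it lifts to an integral class, by Proposition \ref{stack}. So $H^*(\SS;\Z)\to H^*(\SS;\FF_p)$ is surjective for every $p$, which means that $H^*(\SS;\Z)$ is torsion-free.

By Theorem \ref{kiemli}, $\NN$ and $\KK$ are obtained from $\SS$ by blowing up smooth centres with torsion-free cohomology. The blow-up formula gives the result for them. \qed

The proof also shows that $H^*_\Gamma(X;\Z)\to H^*(\SS;\Z)$ is surjective, since it is so modulo every prime.

\example The first cancellations are
$$\partial\alpha=a,\qquad\partial\beta=a^2,\qquad\partial U_j=a\,u_j .$$
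The first says that the Brauer class of the conic bundle is ramified. The others show that no non-zero class in $H^3_G(R;\FF_2)$ extends to $X$. The group $H^3(\SS;\FF_2)$ is spanned instead by the $2g$ classes $\iota_*u_j$, which are supported on the exceptional divisor.

\section{Birational consequences}

\head{Proof of part (i) of the Corollary}

The image of $H^i(Y;\Z/n)$ in the cohomology of the function field is a birational invariant of smooth projective varieties $Y$. Indeed, pullback and pushforward by a birational morphism do not change a class on the open set where the morphism is an isomorphism. By the K\"unneth formula, the image is also unchanged when $Y$ is multiplied by a projective space. So we may take $Y=\SS$.

By the Main Theorem, a class in $H^i(\SS;\Z/n)$ lifts to some $h\in H^i(\SS;\Z)$. Since $\SS$ is unirational and $i>0$, a positive multiple of $h$ is generically trivial, by the decomposition of the diagonal of Bloch and Srinivas [B-S]. On a smooth complex variety, the Zariski sheaf associated to $U\mapsto H^i(U;\Z)$ is torsion-free ([CT-V], Th\'eor\`eme 3.1). Hence $h$ itself is generically trivial. \qed

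\head{Proof of part (ii) of the Corollary}

For a smooth projective variety with $CH_0=\Z$, the group $H^3_{nr}(Y,\Q/\Z)$ is isomorphic to the group of Hodge classes in $H^4(Y;\Z)$ modulo algebraic classes ([CT-V], Th\'eor\`eme 1.1). It is a stable birational invariant. So it suffices to show that every Hodge class $h\in H^4(\SS;\Z)$ is algebraic. Cycles and Hodge structures in equivariant cohomology are defined by the usual algebraic approximations to the Borel construction.

\begin{lemma}\label{four}
The group $H^4_G(R;\Z)$ is generated by algebraic classes.
\end{lemma}

\proof We have $H^4_{G_c}(SU(2)^{2g};\Z)=H^4(BG;\Z)=\Z$. So by (\ref{pair}), $H^4_G(R;\Z)$ is free of rank at most $2$. Let $c=c_2(\End_0E_o)$. Let $\theta$ be the first Chern class of the determinant of cohomology of $E\otimes\kappa$, where $\kappa$ is a line bundle of degree $g-1$. As $\chi(E\otimes\kappa)=0$, this line bundle is $G$-equivariant, and is unchanged when a family is twisted by a line bundle from its base.

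Restriction to the trivial bundle is a map to $H^4(BG;\Z)$. It sends $c$ to a generator and $\theta^2$ to $0$. Next let $L$ have degree $1$. The non-split extensions of $L$ by $L^{-1}$ are semistable, and a plane in $\PP(H^1(C,L^{-2}))$ carries a family
$$0\to L^{-1}\boxtimes\O(1)\to E\to L\boxtimes\O\to0 .$$
Since $\chi(L^{-1}\otimes\kappa)=-1$, the class $\theta^2$ has degree $1$ on this plane. Thus we have a homomorphism $H^4_G(R;\Z)\to\Z^2$ which takes $c,\theta^2$ to a basis. It follows that $c,\theta^2$ is a basis. \qed

Lift $h$ to $\tilde h\in H^4_\Gamma(X;\Z)$. As $X-X^s$ has codimension $\ge2$, the kernel of the restriction in degree $4$ is generated by cycle classes. So $\tilde h$ is a Hodge class. By Lemma \ref{four}, after subtracting an algebraic class we may assume that $\tilde h$ vanishes on $X_3$. Then $\tilde h|_{X'}=\iota_*x$ with $x\in H^2_{GO(2)}(J;\Z)$. Since $\iota_*$ is rationally injective, $x$ has type $(1,1)$.

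The restriction of $x$ to $J$ is the class of a symmetric line bundle, which can be linearized for $GO(2)$. Subtract this equivariant class, and then the class of a character of $GO(2)$, so that the restriction to the origin vanishes. What remains is rationally zero, and a torsion class in degree $2$ is the Chern class of a flat line bundle of finite order. So $x$ is the Chern class of an equivariant algebraic line bundle on $J$.

Reduction modulo the radical of $\Lambda_q$ defines an algebraic retraction $[X_2/\Gamma]\to[J/GO(2)]$. Pulling back by it shows that $x$ is algebraic on $X_2$, and hence that $\tilde h$ is algebraic on $X'$. The complement of $X'$ has codimension $3$, so $\tilde h$ is algebraic, and so is $h$. \qed

\section{Appendix : Material from Kiem and Li [K-L]}

Kirwan [K2] constructs $\KK$ from $M$ by three successive blow-ups. The following description is due to Kiem and Li [K-L]. The identification of the intermediate variety with $\NN$ is due to Choe, Choy and Kiem [C-C-K].

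\begin{theorem}\label{kiemli}
For $g\ge3$ there are birational morphisms $\KK\to\NN\to\SS\to M$ of projective varieties, of which the first three are smooth, with the following properties.

(i) The map $\NN\to\SS$ is the blow-up of $2^{2g}$ disjoint copies of the Grassmannian $Gr(3,g)$. The map $\KK\to\NN$ is the blow-up of $2^{2g}$ disjoint copies of a $\PP^{g-2}$-bundle over $Gr(2,g)$. All these centres lie over $J[2]$.

(ii) Over $M-J[2]$, each of the three varieties is the blow-up of the Kummer variety.

(iii) The divisors of $\KK$ which lie over $J[2]$ are exactly those contracted by $\KK\to\SS$.
\end{theorem}

\section*{References}\addcontentsline{toc}{section}{References}

[A-B] Atiyah, M.F. and Bott, R. : The Yang--Mills equations over Riemann surfaces. Phil. Trans. Roy. Soc. London A {\bf 308} (1983) 523-615.

[A-M] Artin, M. and Mumford, D. : Some elementary examples of unirational varieties which are not rational. Proc. London Math. Soc. {\bf 25} (1972) 75-95.

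[B] Balaji, V. : Cohomology of certain moduli spaces of vector bundles. Proc. Indian Acad. Sci. Math. Sci. {\bf 98} (1988) 1-24.

[B-S] Bloch, S. and Srinivas, V. : Remarks on correspondences and algebraic cycles. Amer. J. Math. {\bf 105} (1983) 1235-1253.

[C-C-K] Choe, I., Choy, J. and Kiem, Y.-H. : Cohomology of the moduli space of Hecke cycles. Topology {\bf 44} (2005) 585-608.

[CT-V] Colliot-Th\'el\`ene, J.-L. and Voisin, C. : Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere. Duke Math. J. {\bf 161} (2012) 735-801.

[D] Daskalopoulos, G. : The topology of the space of stable bundles on a compact Riemann surface. J. Differential Geom. {\bf 36} (1992) 699-746.

[D-N] Drezet, J.-M. and Narasimhan, M.S. : Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques. Invent. Math. {\bf 97} (1989) 53-94.

[H-N] Holla, Y.I. and Nitsure, N. : Topology of Quadric Bundles. arXiv:math/0008104.

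[K1] Kirwan, F. : {\sl Cohomology of Quotients in Symplectic and Algebraic Geometry}. Princeton University Press, 1984.

[K2] Kirwan, F. : On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface. Proc. London Math. Soc. {\bf 53} (1986) 237-266.

[K-L] Kiem, Y.-H. and Li, J. : Desingularizations of the moduli space of rank 2 bundles over a curve. Math. Ann. {\bf 330} (2004) 491-518.

[L] Luna, D. : Slices \'etales. M\'em. Soc. Math. France {\bf 33} (1973) 81-105.

[N-R] Narasimhan, M.S. and Ramanan, S. : Geometry of Hecke cycles I. In {\sl C.P. Ramanujam -- A Tribute}, Springer (1978) 291-345.

[Ne] Newstead, P.E. : Topological properties of some spaces of stable bundles. Topology {\bf 6} (1967) 241-262.

[Ni] Nitsure, N. : Cohomology of desingularization of moduli space of vector bundles. Compositio Math. {\bf 69} (1989) 309-339.

[P] Procesi, C. : The invariant theory of $n\times n$ matrices. Adv. Math. {\bf 19} (1976) 306-381.

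[R] R\aa de, J. : On the Yang--Mills heat equation in two and three dimensions. J. Reine Angew. Math. {\bf 431} (1992) 123-163.

[S] Seshadri, C.S. : Desingularisation of the moduli varieties of vector bundles on curves (with an appendix by M.V. Nori). In {\sl Proc. Intl. Symp. on Algebraic Geometry, Kyoto 1977}, Kinokuniya (1978) 155-184.

\end{document}
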